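\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Double Shuffle Relations and Cyclic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of motivic relations among multiple zeta values, modulo products, that the extended double shuffle relations can miss. The bound is the dimension of the solution space of an explicit linear equation on cyclic words, in which neither product appears. If this space is zero, the double shuffle relations are complete, and so they imply duality and the relations given by rooted tree maps. We prove the vanishing only in two boundary cases; completeness itself is not proved.
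\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Tanaka's rooted tree maps \cite{T} give relations among multiple zeta values (MZV's) which lie in the linear part of Kawashima's relation \cite{Kaw}. Such families are studied in the hope of finding all relations. It is now known that the pentagon equation gives all motivic relations \cite{O,W,Hi}. The same is expected of the extended double shuffle (EDS) relations \cite{IKZ}, but it is not even known that they imply duality (see \cite[\S7.2]{KM}). We do not settle this problem. We reduce it to an elementary statement on cyclic words.

The following notation is used throughout.
\begin{itemize}
\item $\FH:=\Q\langle x,y\rangle\supset\FH^1:=\Q+\FH y\supset\FH^0:=\Q+x\FH y$
\item $\grt_n\subset\dmr_n$ : the weight $n$ parts of the Grothendieck--Teichm\"uller Lie algebra and the double shuffle Lie algebra
\item $|w|$ : the cyclic word of a word $w$
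\item $C$ : the $\Q$-span of the cyclic words in $x,a,b$.
\end{itemize}

A cyclic word containing both $a$ and $b$ has the form
\begin{equation}\label{blocks}
|A_1x^{p_1}B_1x^{p_2}\cdots A_kx^{p_{2k-1}}B_kx^{p_{2k}}|\qquad(k\ge1,\ p_i\ge0).
\end{equation}
Here $A_j$ is a word in $x,a$ which begins and ends with $a$, and $B_j$ is a word in $x,b$ which begins and ends with $b$. We call the $A_j,B_j$ \emph{blocks} and the $x^{p_i}$ \emph{gaps}. Let $C_k$ be the span of the words \eqref{blocks}. Writing the $i$-th gap with its two neighbouring letters as $ex^pe'$, we consider the replacements
\[
\xi_i:\ ex^{p+1}e',\qquad \lambda_i:\ ex^pe\,e',\qquad \rho_i:\ e\,e'x^pe'.
\]
They define two operators on $C_k$,
\[
S:=\sum_{i=1}^{2k}(-1)^{i-1}\xi_i,\qquad T:=\sum_{i=1}^{2k}(\rho_i-\lambda_i).
\]
The operator $T$ kills every word without $x$. Let $K_{k,m}$ be the space of those $d\in C_k$ of length $m$, all of whose words contain $x$, which satisfy
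\[
Td\in S(C_k).
\]
The main result is the following inequality.

\begin{thm}\label{mthm1}
For every $n\ge3$,
\[
0\le\dim\dmr_n-\dim\grt_n\le\sum_{k\ge2}\dim K_{k,n+1}.
\]
\end{thm}

The space $K_{k,m}$ is graded by the degree in $x$, which ranges from $1$ to $m-2k$. We determine the two extreme components.

\begin{thm}\label{mthm2}
For $k\ge2$, the components of $K_{k,m}$ of degree $1$ and of degree $m-2k$ in $x$ are zero.
\end{thm}

We expect that $K_{k,m}=0$ for all $k\ge2$, but we have no proof in the intermediate degrees. The consequence for MZV's is therefore conditional.

\begin{thm}\label{mthm3}
Suppose that $K_{k,m}=0$ for all $k\ge2$ and $m\le n+1$. Then every motivic relation among MZV's of weight at most $n$ follows from the EDS relations. This includes duality and the relations $f(w)$, $w\in\FH^0$, for the map $f$ of any nonempty rooted forest.
\end{thm}

The idea that double shuffle is a part of the pentagon equation is due to Deligne and Terasoma \cite{DT} and Furusho \cite{F2}; see also \cite{EF,Ma,R1}. Proposition \ref{oneblock} is a version of it for cyclic words. The comparison of two ways of extending a special derivation to three letters is that of Alekseev and Torossian \cite{AT}. \v{S}evera and Willwacher \cite{SW} filter a related comparison by the number of loops in a graph. What we add is the filtration by the number of blocks, and the resulting equation for the leading term.

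\section{Cyclic Words}\label{sec2}

\subsection{Special derivations}\label{subsec2.1}
Let $H$ be a linear combination of cyclic words in $e_1,\dots,e_r$. Its cyclic derivatives are given by $\partial_i|w|=\sum_{w=ue_iv}vu$. Let $D_H$ be the derivation $e_i\mapsto[e_i,\partial_iH]$, and put $\{H,G\}:=D_H(G)$. We use the following standard facts (see \cite{D,AT,AKKN}).
\begin{itemize}
\item[(S1)] If $v_1,\dots,v_r$ are homogeneous of the same positive degree and $\sum_i[e_i,v_i]=0$, then $v_i=\partial_iH$ for a unique homogeneous $H$.
\item[(S2)] $\{\ ,\ \}$ is a Lie bracket. It is preserved when the $e_i$ are replaced by the sums of pairwise disjoint, possibly empty, sets of letters.
\item[(S3)] The assignment $t_{ij}\mapsto|e_ie_j|$ embeds the Drinfeld--Kohno Lie algebra $\mathfrak t_r$ in this Lie algebra.
\end{itemize}
In $C$ we put
\[
t_0:=|xa|,\qquad t_1:=|ab|,\qquad t_\infty:=|xb|.
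\]
Their sum is central, because its derivation is inner.

\subsection{The block filtration}\label{subsec2.2}
Put $I_k:=\bigoplus_{j\ge k}C_j$ for $k\ge1$.

\begin{lem}\label{action}
The operators $\{t_0,\ \}$ and $\{t_1,\ \}$ preserve $I_k$. On $I_k/I_{k+1}=C_k$ they induce $S+\Lambda$ and $T$ respectively, where
\[
\Lambda=\sum_{i\ \mathrm{odd}}\lambda_i-\sum_{i\ \mathrm{even}}\rho_i.
\]
The operator $S$ is injective and raises the degree in $x$ by one. The operators $\Lambda$ and $T$ preserve that degree.
\end{lem}

\begin{proof}
The derivation of $t_1$ is $a\mapsto[a,b]$, $b\mapsto[b,a]$, $x\mapsto0$. Up to an inner derivation, that of $t_0$ is $b\mapsto[x+a,b]$, $x,a\mapsto0$. Both only insert letters, so they preserve $I_k$.

An $a$ inserted inside some $B_j$, or a $b$ inserted inside some $A_j$, increases $k$. The insertions of $a$ and $b$ at the ends of the blocks give $T$ and $\Lambda$. The insertions of $x$ replace $B_j$ by $xB_j-B_jx$, which gives $S$.

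Let $\widetilde C_k$ be the span of the words \eqref{blocks} with the block $A_1$ marked. Summing over the markings embeds $C_k$ in $\widetilde C_k$, compatibly with $S$ and $T$. The space $\widetilde C_k$ is free over $\Q[\xi_1,\dots,\xi_{2k}]$, so $S$ is injective.
\end{proof}

\subsection{The double shuffle Lie algebra}\label{subsec2.3}
The algebra $\FH^1$ is free on $u_i:=x^iy$ $(i\ge0)$. We give it the coproduct for which
\[
Y(s):=1-\sum_{i\ge0}u_is^{-i-1}
\]
is group-like. This is the harmonic coproduct, with the sign of $y$ chosen as for associators. The coefficients of $\log Y(s)$ are primitive free generators. Hence the primitive elements are the Lie polynomials in these coefficients.

Let $\pi:\FH\to\FH^1$ be the projection killing the words that end in $x$, and let $\kappa(\psi)$ be the coefficient of $x^{n-1}y$ in $\psi$. For $n\ge3$, the space $\dmr_n$ consists of the Lie polynomials $\psi(x,y)$ of degree $n$ for which $\pi(\psi)+\kappa(\psi)y^n/n$ is primitive \cite{Ra}. We quote four results.
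\begin{itemize}
\item[(D1)] A Lie polynomial of degree $n\ge3$ which satisfies the pentagon equation lies in $\grt_n$ \cite{F1}.
\item[(D2)] $\grt_n\subset\dmr_n$ \cite{F2}.
\item[(D3)] $\kappa$ vanishes on $\dmr_n$ for even $n$ \cite{Ra}, and is nonzero on $\grt_n$ for odd $n$ \cite{D}.
\item[(D4)] For $\psi\in\dmr_n$ there is a Lie polynomial $\chi$ of degree $n$ with $[x,\psi]=[x+y,\chi]$ \cite{EF,R2}.
\end{itemize}
The polynomial $\chi$ is unique, so it depends linearly on $\psi$.

\section{The Obstruction}\label{sec3}

Put $\dmr_n':=\dmr_n\cap\ker\kappa$. By (D2) and (D3),
\begin{equation}\label{split}
\dmr_n=\dmr_n'+\grt_n.
\end{equation}
In this section we attach an obstruction to each $\psi\in\dmr_n'$ and study it by the number of blocks.

\subsection{Construction}\label{subsec3.1}
By (D4) and (S1), there is a unique combination $H(x,y)$ of cyclic words of length $n+1$ such that
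\[
\partial_xH=\chi-\psi,\qquad\partial_yH=\chi.
\]
These derivatives contain no power of a single letter, so $H(x,0)=H(0,y)=0$. We define
\begin{align*}
\omega&:=H(x,a)+H(x+a,b)-H(x,a+b)+\psi(t_0,t_1),\\
\omega'&:=H(x,b)+H(x+b,a)-H(x,a+b)+\chi(t_0,t_1),
\end{align*}
where $\psi$ and $\chi$ are evaluated in the Lie algebra $C$. Both elements vanish when $a=0$ and when $b=0$. Thus they lie in $I_1$.

\begin{lem}\label{cycle}
$\{t_0,\omega-\omega'\}=\{t_1,\omega'\}$.
\end{lem}

\begin{proof}
The derivation of $t_0$ is inner on $\Q\langle x,a\rangle$, and it kills $x+a$ and $b$. So $t_0$ commutes with $H(x,a)+H(x+a,b)$. Likewise $t_\infty$ commutes with $H(x,b)+H(x+b,a)$, and $t_1$ commutes with $H(x,a+b)$. As $t_0+t_1+t_\infty$ is central, we get
\[
\{t_0,\omega\}+\{t_\infty,\omega'\}=\bigl([x,\psi]-[x+y,\chi]\bigr)(t_0,t_1)=0.
\]
Now replace $t_\infty$ by $-t_0-t_1$.
\end{proof}

\begin{lem}\label{pentagon}
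If no word of $\omega$ contains $x$, then $\psi\in\grt_n$.
\end{lem}

\begin{proof}
In this case $\omega=\omega|_{x=0}=H(a,b)$. Writing $p(x,a,b):=\psi(t_0,t_1)$, we therefore have
\[
p(x,a,b)=H(a,b)-H(x+a,b)+H(x,a+b)-H(x,a).
\]
It follows that
\begin{multline*}
p(e_2,e_3,e_4)-p(e_1+e_2,e_3,e_4)+p(e_1,e_2+e_3,e_4)\\
-p(e_1,e_2,e_3+e_4)+p(e_1,e_2,e_3)=0,
\end{multline*}
since the twenty terms cancel in pairs. By (S2) and (S3) this is the pentagon equation for $\psi$ in $\mathfrak t_4$. We conclude by (D1).
\end{proof}

\subsection{One block of each letter}\label{subsec3.2}

\begin{prop}\label{oneblock}
$\omega,\omega'\in I_2$.
\end{prop}

\begin{proof}
We construct a subspace $U\subset I_1/I_2$ which contains $\omega$, and whose elements are determined by their part of degree one in $a$.

\smallskip
\emph{Step 1: coordinates.}
Factor the letters formally as $a=\alpha\alpha^*$ and $b=\beta\beta^*$. A cyclic word containing $a$ or $b$ becomes a closed path in the quiver with two vertices and the arrows
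\[
\alpha^*x^i\alpha,\quad\alpha^*x^i\beta,\quad\beta^*x^i\alpha,\quad\beta^*x^i\beta\qquad(i\ge0).
\]
The word lies in $C_k$ when its path changes vertex exactly $2k$ times. Put
\[
Z(s):=1-\begin{pmatrix}\alpha^*\\ \beta^*\end{pmatrix}(s-x)^{-1}\begin{pmatrix}\alpha&\beta\end{pmatrix}.
\]
We regard $H$ as a combination of cyclic words in the $u_i$. We write $H[Z]$ for the trace of the result of substituting $Z(s)$ for $Y(s)$. Then $H[Z]=H(x,a+b)$.

With $R:=(s-x-a)^{-1}$, the Gauss decomposition is $Z=(1+n_-)\,l\,(1+n_+)$, where $l=\operatorname{diag}(l_a,l_b)$ and
\begin{gather*}
l_a=1-\alpha^*(s-x)^{-1}\alpha=(1+\alpha^*R\alpha)^{-1},\qquad l_b=1-\beta^*R\beta,\\
n_+=-\alpha^*R\beta,\qquad n_-=-\beta^*R\alpha.
\end{gather*}
Here $n_+$ and $n_-$ stand for the corresponding strictly triangular matrices. In particular $H[l]=H(x,a)+H(x+a,b)$. Write
\[
n_\pm=\sum_{p\ge1}n_\pm^{(p)}s^{-p},\qquad\log l=\sum_{i\ge1}\theta_is^{-i}.
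\]
Let $U\subset I_1/I_2$ be the span of the elements
\begin{equation}\label{span}
\tr\Bigl(\bigl(\ad\theta_{i_1}\cdots\ad\theta_{i_r}\,n_+^{(p)}\bigr)\,n_-^{(q)}\Bigr)\qquad(r\ge0).
\end{equation}

\smallskip
\emph{Step 2: $\psi(t_0,t_1)\in U$.}
The action of $t_0$ is induced by $\beta\mapsto(x+a)\beta$ and $\beta^*\mapsto-\beta^*(x+a)$. This derivation kills $l$ and sends $n_\pm^{(p)}$ to $\pm n_\pm^{(p+1)}$. So it preserves $U$.

The action of $t_1$ is induced by the derivation $\delta$ given by
\[
\alpha\mapsto-b\alpha,\quad\alpha^*\mapsto\alpha^*b,\quad\beta\mapsto-a\beta,\quad\beta^*\mapsto\beta^*a,\quad x\mapsto0.
\]
We have $\delta R=R(ab-ba)R$. Put $m_+:=\alpha^*\beta=-n_+^{(1)}$ and $m_-:=\beta^*\alpha=-n_-^{(1)}$. Modulo paths which change vertex at least three times,
\begin{align*}
\delta n_+&\equiv-m_+(1-l_b)-(l_a^{-1}-1)m_+(1-l_b)+(l_a^{-1}-1)m_+\\
&=l^{-1}m_+l-m_+,\\
\delta n_-&\equiv-m_-(l_a^{-1}-1)+(1-l_b)m_-(l_a^{-1}-1)+(1-l_b)m_-\\
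&=m_--lm_-l^{-1}.
\end{align*}
Every path in $\delta l$ changes vertex at least twice, so $\delta l$ contributes only to $I_2$. Conjugation by $l$ is $\exp(\ad\log l)$, and each $\ad\theta_i$ can be moved from one factor of the trace to the other with a change of sign. Hence $\delta$ preserves $U$.

Finally $t_1=\tr(m_+m_-)\in U$, and $\psi(t_0,t_1)$ is a combination of iterated brackets ending in $t_1$.

\smallskip
\emph{Step 3: $H[Z]-H[l]\in U$.}
Put $Z_0:=l(1+n_+)$ and expand $H[(1+n_-)Z_0]$ by the degree in $n_-$. The term of degree zero is $H[Z_0]=H[l]$, because $Z_0$ is triangular. The terms of degree at least two lie in $I_2$. By Lemma \ref{gradient}, the linear term is
\[
-\sum_{j\ge0}\tr\bigl(G_j[Z_0]\,n_-^{(j+1)}\bigr).
\]
By Lemma \ref{primitive}, each $G_j[Z_0]$ is a Lie polynomial in the coefficients of $\log Z_0$. The strictly upper triangular matrices form an abelian ideal in the triangular ones, so
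\[
\log Z_0=\log l+\frac{\ad\log l}{1-e^{-\ad\log l}}\,n_+.
\]
The off-diagonal part of $G_j[Z_0]$ is therefore a combination of the elements $\ad\theta_{i_1}\cdots\ad\theta_{i_r}\,n_+^{(p)}$. This proves Step 3. Together with Step 2, it gives $\omega\in U$.

\smallskip
\emph{Step 4: the part of degree one in $a$.}
For the element \eqref{span} this part is
\[
(-1)^r\tr\bigl((\alpha^*x^{p-1}\beta)\,\bar\theta_{i_r}\cdots\bar\theta_{i_1}\,(\beta^*x^{q-1}\alpha)\bigr),
\]
where $\sum_i\bar\theta_is^{-i}=\log(1-\beta^*(s-x)^{-1}\beta)$. The $\bar\theta_i$ generate a free algebra, so these parts are linearly independent. Hence an element of $U$ with no part of degree one in $a$ is zero.

Modulo higher degree in $a$, the elements $t_0$ and $t_1$ send $|aw|$, for $w\in\Q\langle x,b\rangle$, to $|a[x,w]|$ and $|a[b,w]|$. So the part of $\psi(t_0,t_1)$ of degree one in $a$ is $|a\,\psi(x,b)|$. The other three terms of $\omega$ contribute
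\[
|a\,(\partial_xH-\partial_yH)(x,b)|=-|a\,\psi(x,b)|.
\]
These cancel, and thus $\omega\in I_2$.

By Lemma \ref{cycle}, $\{t_0+t_1,\omega'\}=\{t_0,\omega\}\in I_2$. The operator $S+\Lambda+T$ is injective on $C_1$, as one sees in the top degree in $x$. Hence $\omega'\in I_2$ as well.
\end{proof}

\subsection{General number of blocks}\label{subsec3.3}

\begin{proof}[Proof of Theorem \ref{mthm1}]
The first inequality is (D2). Let $E$ be the space of pairs $(c,d)\in I_2\times I_2$ of length $n+1$ such that every word of $d$ contains $x$ and
\[
\{t_0,c\}=\{t_1,d\}.
\]
The element $t_1$ commutes with every cyclic word in $a,b$. By Lemma \ref{cycle} and Proposition \ref{oneblock}, we obtain a linear map
\[
\dmr_n'\longrightarrow E,\qquad\psi\longmapsto\bigl(\omega-\omega',\ \omega'-\omega'|_{x=0}\bigr).
\]
Its kernel lies in $\grt_n$ by Lemma \ref{pentagon}. So \eqref{split} gives
\[
\dim\dmr_n-\dim\grt_n\le\dim E.
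\]

Let $0\ne(c,d)\in E$, and let $k\ge2$ be the least index for which the pair of components $(c_k,d_k)\in C_k\times C_k$ is nonzero. By Lemma \ref{action},
\[
(S+\Lambda)c_k=Td_k.
\]
Put $D:=\max(1+\deg_xc_k,\ \deg_xd_k)\ge1$. Let $\bar c$ be the part of $c_k$ of degree $D-1$ in $x$, and $\bar d$ the part of $d_k$ of degree $D$. In degree $D$ the equation reads $S\bar c=T\bar d$. The pair $(\bar c,\bar d)$ is nonzero and $S$ is injective, so $0\ne\bar d\in K_{k,n+1}$.

Filter $E$ first by $k$ and then by $D$. We have shown that each graded piece injects into the component of $K_{k,n+1}$ of degree $D$ in $x$. Summing over $k$ and $D$ completes the proof.
\end{proof}

\subsection{The extreme degrees}\label{subsec3.4}

\begin{proof}[Proof of Theorem \ref{mthm2}]
We work in $\widetilde C_k$. Number the blocks cyclically so that gap $i$ lies between blocks $i$ and $i+1$. Suppose that $Td=Sc$.

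\smallskip
{\bf Case I:} \emph{$d$ has degree $m-2k$ in $x$.}

All blocks are single letters, so $d$ is a polynomial $\varphi(\xi_1,\dots,\xi_{2k})$. Consider the words of $Td$ in which block $i+1$ has the form $ex^pe$, and record this block by $v^p$. They come from $\rho_i$ and $\lambda_{i+1}$. We obtain
\begin{equation}\label{twist}
\varphi|_{\xi_i=v}=\varphi|_{\xi_{i+1}=v}\qquad\text{on the hyperplane }S=0.
\end{equation}
On this hyperplane $\xi_{i+1}=\xi_i+\gamma$, where $\gamma$ is a linear form in the other variables. It is nonzero because $k\ge2$.

Displaying only the arguments in positions $i$ and $i+1$, equation \eqref{twist} says that $\varphi(u,v)=\varphi(v,u+\gamma)$. Applying it twice gives $\varphi(u,v)=\varphi(u+\gamma,v+\gamma)$. As $\varphi$ is a polynomial, it is killed by $\partial/\partial\xi_i+\partial/\partial\xi_{i+1}$. This holds for all $i$, so $\varphi=g(S)$ for a polynomial $g$.

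For $i=1$, equation \eqref{twist} now reads $g(v-\xi_1)=g(\xi_2-v)$. The variables $v,\xi_1,\xi_2$ are independent on $S=0$, so $g$ is constant. Every word of $d$ contains $x$, hence $d=0$.

\smallskip
{\bf Case II:} \emph{$d$ has degree $1$ in $x$.}

Record a block $e^{p+1}$ in position $i$ by $y_i^p$, and a block $e^{p+1}xe^{q+1}$ by $(y_i')^p(y_i'')^q$. Then $c$ is a polynomial in $y_1,\dots,y_{2k}$. The element $d$ is given by polynomials $f_i$ for the words with $x$ in block $i$, and $g_i$ for the words with $x$ in gap $i$.

At an empty gap, $\rho_j-\lambda_j$ multiplies by the first variable of block $j+1$ minus the last variable of block $j$. The sum over the empty gaps telescopes, and $Td=Sc$ becomes
\begin{gather*}
(y_i-y_{i+1})g_i=(-1)^{i-1}c,\\
(y_i'-y_i'')f_i+g_{i-1}|_{y_i=y_i''}-g_i|_{y_i=y_i'}=0.
\end{gather*}
Putting $y_i'=y_i''$ in the second equation shows that all $g_i$ are equal to one polynomial $g$. The first equation for $i=1,2$ then gives $(y_1-y_3)g=0$. Since $k\ge2$, we get $g=0$. The second equation now gives $f_i=0$ for all $i$.
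\end{proof}

\begin{rem}
Both arguments fail for $k=1$, where $\gamma=0$ and $y_3=y_1$. The harmonic product is used in Proposition \ref{oneblock} precisely to remove this value of $k$.
\end{rem}

\section{Application to MZV's}\label{sec4}

\subsection{Formal and motivic MZV's}\label{subsec4.1}
Let $\mathcal Z^f$ be the quotient of the shuffle algebra $\FH^0$ by the ideal generated by the EDS relations. It surjects onto the algebra $\mathcal Z^m$ of motivic MZV's. By the theorem of Ecalle and Racinet \cite{Ra},
\begin{equation}\label{formal}
\sum_{j\ge0}\dim\mathcal Z^f_j\,t^j=\frac1{1-t^2}\prod_{j\ge3}(1-t^j)^{-\dim\dmr_j}.
\end{equation}
By Brown \cite{B}, the Hilbert series of $\mathcal Z^m$ is $1/(1-t^2-t^3)$. By \cite{O,W,Hi}, the Lie algebra $\bigoplus_j\grt_j$ is free on one generator in each odd weight at least $3$. Hence
\begin{equation}\label{motivic}
\sum_{j\ge0}\dim\mathcal Z^m_j\,t^j=\frac1{1-t^2}\prod_{j\ge3}(1-t^j)^{-\dim\grt_j}.
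\end{equation}

\subsection{The completeness criterion}\label{subsec4.2}

\begin{proof}[Proof of Theorem \ref{mthm3}]
The hypothesis and Theorem \ref{mthm1} give $\dmr_j=\grt_j$ for $3\le j\le n$. By \eqref{formal} and \eqref{motivic}, the surjection $\mathcal Z^f\to\mathcal Z^m$ is bijective in weights at most $n$. This is the first assertion.

Duality is a motivic relation. Kawashima's relation follows from the EDS relations and duality \cite{KXY}, so it is motivic as well. The relations given by rooted tree maps lie in its linear part \cite[\S4]{T}.
\end{proof}

\subsection{Lemmata}\label{subsec4.3}
It remains to prove the two lemmata used in Proposition \ref{oneblock}. Let $\psi$ and $H$ be as in Section \ref{sec3}, and write
\[
\psi=\sum_{j\ge0}G_jx^j\quad(G_j\in\FH^1),\qquad G(s):=\sum_{j\ge0}G_js^j.
\]
The symbol $\Res$ denotes the coefficient of $s^{-1}$.

\begin{lem}\label{gradient}
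Under a first-order variation $\delta Y(s)=\eta(s)Y(s)$ with $\eta(s)=O(s^{-1})$, we have $\delta H=-\Res|G(s)\eta(s)|$.
\end{lem}

\begin{proof}
Write $\partial_yH=\sum_qN_qx^q$ with $N_q\in\FH^1$, and put $N(s):=\sum_qN_qs^q$. Then $N_q$ is the cyclic derivative of $H$ with respect to $u_q$. Therefore
\[
\delta H=\sum_q|N_q\,\delta u_q|=-\Res|N(s)\,\delta Y(s)|=-\Res|Y(s)N(s)\eta(s)|.
\]
Each letter $x$ in $H$ belongs to a unique factor $u_q$, so
\[
\partial_xH=\sum_{i,j\ge0}u_iN_{i+j+1}x^j.
\]
Since $\psi=\partial_yH-\partial_xH$, we get $G_j=N_j-\sum_iu_iN_{i+j+1}$. Thus $G(s)$ is the polynomial part of $Y(s)N(s)$. Only this part contributes to the residue.
\end{proof}

\begin{lem}\label{primitive}
Every $G_j$ is primitive.
\end{lem}

\begin{proof}
The element $G_0=\pi(\psi)$ is primitive because $\kappa(\psi)=0$. For a central variable $t$ we have $\psi(x,y)=\psi(x-t,y)$, as $\psi$ is a Lie polynomial of degree at least two. Reducing modulo the left ideal generated by $x-t$ gives
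\[
G(t)=G_0(x-t,y).
\]
The substitution $x\mapsto x-t$ sends $Y(s)$ to the group-like series $Y(s+t)$. It is therefore a Hopf automorphism of $\FH^1[t]$, and $G(t)$ is primitive.
\end{proof}

\begin{thebibliography}{AKKN}

\bibitem[AKKN]{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. 326 (2018).

\bibitem[AT]{AT} A. Alekseev and C. Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. 175 (2012).

\bibitem[B]{B} F. Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012).

\bibitem[DT]{DT} P. Deligne and T. Terasoma, \emph{Harmonic shuffle relation for associators}, preprint (2005).

\bibitem[D]{D} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. 2 (1991).

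\bibitem[EF]{EF} B. Enriquez and H. Furusho, \emph{Double shuffle Lie algebra and special derivations}, arXiv:2505.02265.

\bibitem[F1]{F1} H. Furusho, \emph{Pentagon and hexagon equations}, Ann. of Math. 171 (2010).

\bibitem[F2]{F2} H. Furusho, \emph{Double shuffle relation for associators}, Ann. of Math. 174 (2011).

\bibitem[Hi]{Hi} M. Hirose, \emph{Confluence relations, Hoffman basis over $\mathbb Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

\bibitem[IKZ]{IKZ} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. 142 (2006).

\bibitem[KXY]{KXY} M. Kaneko, C. Xu and S. Yamamoto, \emph{A generalized regularization theorem and Kawashima's relation for multiple zeta values}, J. Algebra 580 (2021).

\bibitem[KM]{KM} H. Kawamura and T. Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

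\bibitem[Kaw]{Kaw} G. Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory 129 (2009).

\bibitem[Ma]{Ma} N. Markarian, \emph{Multiplicative convolution and double shuffle relations}, arXiv:2604.26357.

\bibitem[O]{O} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.

\bibitem[Ra]{Ra} G. Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES 95 (2002).

\bibitem[R1]{R1} M. Ren, \emph{Brunnian braids and the inclusion from double shuffle Lie algebra to Kashiwara--Vergne Lie algebra}, arXiv:2605.20844.

\bibitem[R2]{R2} M. Ren, \emph{Double shuffle relations and double antipodes}, arXiv:2607.28163.

\bibitem[SW]{SW} P. \v{S}evera and T. Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. 160 (2011).

\bibitem[T]{T} T. Tanaka, \emph{Rooted tree maps}, arXiv:1712.01029.

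\bibitem[W]{W} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
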